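\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[ruled]{algorithm2e}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Near-Optimal Stochastic Coordinated Beamforming for Arbitrarily Many Users by One Semidefinite Program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic coordinated beamforming minimizes the transmit power of a cooperative network subject to all $K$ users meeting their rate targets simultaneously with probability $1-\epsilon$. The known efficient methods return a feasible or stationary point, with no bound on its distance from the global optimum. We give a polynomial-time algorithm with a global guarantee for any number of users and all independent log-concave channel distributions. It solves one semidefinite program. Its beamformers use at most the globally optimal power and satisfy the joint chance constraint with the same $\epsilon$ at reduced rates. For every $\Delta\in(0,1]$, at most $(2\eta G/\Delta)^{O(1/\Delta)}\ln^4(3/\epsilon)$ users lose more than $\Delta$ bits. The parameters $G$ and $\eta$ describe the error covariances: both equal one for i.i.d.\ errors, while for arbitrary per-link error variances $\eta=1$ and $G$ is the number of transmitters. In these models the bound does not depend on the numbers of users and antennas, the path losses or the signal-to-noise ratio. For fixed $G$ and $\eta$ and polynomially many antennas, the average loss is $O(\log\log K/\log K)$ bits. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, exceptional users are unavoidable even for i.i.d.\ Gaussian errors, and their number must grow at least linearly in $G$ and exponentially in $1/\Delta$.
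\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{ooperating} transmitters can suppress interference only as well as they know the channels. When the channel state information (CSI) is noisy or incomplete, a natural goal is to spend the least power for which all users are served simultaneously with a prescribed probability. Shi, Zhang and Letaief \cite{SZL} formulated this problem for a general channel distribution and called it stochastic coordinated beamforming (SCB). Their difference-of-convex (DC) algorithm was proposed as a benchmark for conservative designs. Its guarantee is local unless the instance is convex, and convexity is hard to verify.

How close an efficient algorithm can come to the \emph{global} optimum has remained open. There are three obstacles. The beamformers impose rank constraints. Each user's outage probability is a non-convex function of the design. Finally, the outage budget must be divided among the users, and the best division depends on the unknown design.

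In this paper, we show that at any fixed accuracy the combined effect of these obstacles can be confined to a number of users that does not grow with the user population. A single semidefinite program (SDP) identifies these users, divides the outage budget among the others, and produces the beamformers. We also show that no efficient algorithm can do without such exceptions.

\subsection{Related Works}
Most outage-constrained designs use a safe convex approximation, based on scenarios \cite{CG}, on the conditional value-at-risk (CVaR) \cite{NS}, or on Bernstein-type inequalities combined with semidefinite relaxation \cite{Wang}. These methods certify feasibility. The algorithm of \cite{SZL} extends the sequential approximations of Hong, Yang and Zhang \cite{HYZ} and seeks a Karush-Kuhn-Tucker point. Power loading for fixed beam directions and individual outage constraints is treated in \cite{SD}. Li, Chang and Chi \cite{LCC} proved NP-hardness for interference channels with Rayleigh fading and individual outage constraints. For worst-case rather than probabilistic constraints, Ma \emph{et al.} \cite{Ma} proved that semidefinite relaxation is exact when the errors are small and the channels are well conditioned.

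For general joint chance constraints, the quality of the CVaR approximation depends on scaling weights, and choosing them together with the decision is a non-convex problem \cite{CSST,CJ}. Deo and Murthy \cite{DM} quantify the conservativeness of such approximations for a fixed problem as $\epsilon\to0$. Bicriteria guarantees are known for covering problems \cite{XA}. We are not aware of an earlier polynomial-time method for SCB whose gap to the global optimum is controlled uniformly in the number of users.

Several of our tools are standard: the hinge bound behind CVaR \cite{NS}, a rank-one extraction formula (see, e.g., \cite{Liu}), Gaussian randomization \cite{NRT}, and the Lov\'asz-Simonovits dilation inequality \cite{LS,Fra}. The new ingredients are a certificate that every feasible design possesses (Theorem~\ref{thm:cert}) and a linear description of that certificate in which the unknown scaling weights cancel.

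\subsection{Contributions}
\begin{enumerate}
\item We give a polynomial-time algorithm for SCB that relaxes neither the power nor the outage probability. For each $\Delta$, the number of users who lose more than $\Delta$ bits is bounded independently of $K$, and the losses of those users are bounded too (Theorem~\ref{thm:main}). The benchmark may even use transmit covariances of arbitrary rank.
\item We deduce that the average rate loss tends to zero as the number of users grows. This holds for worst-case channel estimates and at a fixed outage probability (Corollary~\ref{cor:avg}).
\item We prove that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the exceptional users, the growth of their number with $G$, and its exponential dependence on $1/\Delta$ are all necessary (Theorem~\ref{thm:hard}).
\end{enumerate}

\subsection{Organization}
Section~II describes the model. Section~III develops the algorithm and its guarantee, Section~IV gives the lower bounds, and Section~V concludes. The longer proofs are in the appendices.

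\section{System Model and Problem Formulation}
There are $L$ radio access units (RAUs) with $N$ antennas in total, and $K$ single-antenna users. User $k$ has channel $\m h_k\in\mathbb C^N$, beamformer $\m v_k\in\mathbb C^N$ and noise power $\sigma_k^2>0$. Its signal-to-interference-plus-noise ratio (SINR) is
\begin{equation}
\Gamma_k(\m v,\m h_k)=\frac{|\m h_k^\He\m v_k|^2}{\sum_{i\ne k}|\m h_k^\He\m v_i|^2+\sigma_k^2}.
\end{equation}
Let $\m E_l$ be the projector onto the antennas of RAU $l$, let $P_l>0$ be its power limit, and put $\bar P=\sum_lP_l$. The admissible beamformers form the set
$\mathcal V=\{\m v:\sum_k\m v_k^\He\m E_l\m v_k\le P_l,\ \forall l\}$.
We write $x^+=\max\{x,0\}$. Constants implied by $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Stochastic Model of the CSI Uncertainty}
We assume that $\m h_1,\dots,\m h_K$ are independent and log-concave as random vectors in $\mathbb R^{2N}$. Degenerate distributions, including perfect CSI, are allowed. The class contains Gaussian errors, errors uniform on a box or an ellipsoid, and independent sums of these. The algorithm can draw samples and knows
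\begin{equation}
\hat{\m h}_k=\E\,\m h_k,\qquad \m R_k=\E\,\m h_k\m h_k^\He,\qquad \m C_k=\m R_k-\hat{\m h}_k\hat{\m h}_k^\He .
\end{equation}

It is also given a \emph{$(G,\eta)$-dictionary} for the error covariances, where $\eta\ge1$. This consists of matrices $\m B_1,\dots,\m B_G\succeq\m0$ and numbers $\lambda_{kg}\ge0$ such that
\begin{equation}\label{eq:dict}
\frac1\eta\,\m C_k\ \preceq\ \m A_k\triangleq\sum_{g=1}^G\lambda_{kg}\m B_g\ \preceq\ \m R_k+\frac{\sigma_k^2}{\bar P}\,\m I,\qquad\forall k .
\end{equation}
The usual models have small dictionaries.

\subsubsection{Example One (I.i.d.\ Errors)}
If $\m C_k=s_k^2\m I$ with arbitrary $s_k\ge0$, take $\m B_1=\m I$ and $\m A_k=\m C_k$. Then $G=\eta=1$ at every signal-to-noise ratio.

\subsubsection{Example Two (Partial and Imperfect CSI)}
Suppose $\m C_k=\sum_ls_{kl}^2\m E_l$, where $s_{kl}$ reflects the path loss of link $(k,l)$ and how well, if at all, the link is estimated. This is the model simulated in \cite{SZL}. With $\m B_l=\m E_l$ we have $G=L$ and $\eta=1$, whatever the $s_{kl}$ are. If the nonzero diagonal blocks of $\m C_k$ are instead general matrices with condition number at most $\chi$, the same $\m B_l$ give $\eta=\chi$.

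\subsubsection{Example Three (Arbitrary Correlation)}
Suppose $\bar P\|\m C_k\|\le\eta\sigma_k^2$, as when the error variance is inversely proportional to the signal-to-noise ratio. Then $\m A_k=(\sigma_k^2/\bar P)\m I$ gives $G=1$, and the $\m C_k$ need no common structure.

\subsection{Beamforming with a Joint Outage Guarantee}
Given targets $\gamma_k>0$ and $0<\epsilon\le1/2$, the problem of \cite{SZL} is
\begin{equation}
\mathscr P_{\rm SCB}:\quad \min_{\m v\in\mathcal V}\ \sum_k\|\m v_k\|^2\quad\text{s.t.}\quad\Pr\{\Gamma_k(\m v,\m h_k)\ge\gamma_k,\ \forall k\}\ge1-\epsilon .
\end{equation}
We compete with a stronger benchmark. Let $\mathcal W$ be the set of tuples $\m W=(\m W_k)_k$ with $\m W_k\succeq\m0$ and $\sum_k\tr(\m E_l\m W_k)\le P_l$ for all $l$. Define
\begin{equation}
I_k(\m W,\m h)=\sum_{i\ne k}\m h^\He\m W_i\m h+\sigma_k^2,\qquad
\bar I_k(\m W)=\sum_{i\ne k}\tr(\m R_k\m W_i)+\sigma_k^2,
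\end{equation}
and consider
\begin{equation}
\mathscr P_{\rm Cov}:\quad P^\star=\min_{\m W\in\mathcal W}\ \sum_k\tr\m W_k\quad\text{s.t.}\quad\Pr\{\m h_k^\He\m W_k\m h_k\ge\gamma_kI_k(\m W,\m h_k),\ \forall k\}\ge1-\epsilon .
\end{equation}
The probability is upper semicontinuous in $\m W$, so the minimum is attained if the problem is feasible. Taking $\m W_k=\m v_k\m v_k^\He$ shows that $P^\star$ is at most the optimal value of $\mathscr P_{\rm SCB}$.

\subsubsection{Problem Analysis}
Even finding a feasible point of $\mathscr P_{\rm SCB}$ is intractable (Theorem~\ref{thm:hard}), so some requirement has to be relaxed. We relax only the rates. A \emph{valid design} consists of $\m v\in\mathcal V$ and targets $0\le\gamma_k'\le\gamma_k$ such that
\begin{equation}\label{eq:valid}
\Pr\{\Gamma_k(\m v,\m h_k)\ge\gamma'_k,\ \forall k\}\ge1-\epsilon .
\end{equation}
The \emph{loss} of user $k$ is $\ell_k=\log_2(1+\gamma_k)-\log_2(1+\gamma_k')$ bits.

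\section{Semidefinite Programming Algorithm}

\subsection{Linear Conditions for a Single User}
We replace the signal power by a function that is linear in $\m W$:
\begin{equation}
\tilde S_k(\m W,\m h)=2\,\mathrm{Re}(\m h^\He\m W_k\hat{\m h}_k)-\hat{\m h}_k^\He\m W_k\hat{\m h}_k .
\end{equation}

\begin{lemma}[Rank-One Extraction]\label{lem:rank}
Let
\begin{equation}\label{eq:extract}
\m v_k=\m W_k\hat{\m h}_k\big/(\hat{\m h}_k^\He\m W_k\hat{\m h}_k)^{1/2},
\end{equation}
with $\m v_k=\m0$ if $\m W_k\hat{\m h}_k=\m0$. Then $\m v_k\m v_k^\He\preceq\m W_k$, and $|\m h^\He\m v_k|^2\ge\tilde S_k(\m W,\m h)$ for all $\m h$.
\end{lemma}
\begin{IEEEproof}
The first claim is the Cauchy-Schwarz inequality for the form $\m W_k$. The second is the expansion of $|\m h^\He\m v_k-\hat{\m h}_k^\He\m v_k|^2\ge0$.
\end{IEEEproof}

The next condition will protect the exceptional users.

\begin{lemma}[Mean SINR]\label{lem:mean}
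Every feasible point of $\mathscr P_{\rm Cov}$ satisfies
\begin{equation}\label{eq:mean}
\tr(\m R_k\m W_k)\ge\gamma_k\bar I_k(\m W)/1200,\qquad\forall k .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:mean}.
\end{IEEEproof}

\subsection{A Certificate for the Joint Chance Constraint}
For an accuracy $\delta\in(0,1/2]$, let $\kappa_\delta=10^{-5}\delta$ and $\mathcal K_\delta=\{k:\gamma_k>\delta\}$. Define the affine functions
\begin{equation}
Z_k^\delta(\m W,\m h)=(1-\delta)I_k(\m W,\m h)-\frac{\tilde S_k(\m W,\m h)}{\gamma_k},\qquad
t_g(\m W)=\sum_i\tr(\m B_g\m W_i),\qquad
\nu_k(\m W)=\sum_g\lambda_{kg}t_g(\m W).
\end{equation}
By Lemma~\ref{lem:rank}, the extracted beamformers give user $k$ an SINR of at least $(1-\delta)\gamma_k$ whenever $Z_k^\delta\le0$. The number $\nu_k$ measures the power that reaches user $k$ through its channel error.

\begin{theorem}[Certificate]\label{thm:cert}
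There is an absolute constant $C_0\ge1$ such that the following holds with
\begin{equation}
M_\delta=(2\eta G/\delta)^{C_0/\delta}\ln^4(3/\epsilon).
\end{equation}
For every feasible point $\m W$ of $\mathscr P_{\rm Cov}$ and every $\delta\in(0,1/2]$, there are numbers $d_k\ge0$ and functions $Y_k\ge0$, $k\in\mathcal K_\delta$, such that almost surely
\begin{equation}\label{eq:cert1}
Z_k^\delta(\m W,\m h_k)\le\nu_k(\m W)\big(Y_k(\m h_k)+d_k-2\kappa_\delta\big),
\end{equation}
and
\begin{equation}\label{eq:cert2}
\sum_k\E\,Y_k(\m h_k)\le\frac{\kappa_\delta\delta^2\epsilon}{160\,G},\qquad \sum_kd_k\le\frac{\kappa_\delta M_\delta}{G}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cert}.
\end{IEEEproof}

Neither bound in \eqref{eq:cert2} depends on $K$. The reason is that the users share both the outage budget and the power, so only a few of them can hold a large share of either. Those few are paid for by the slacks $d_k$. For the others, lowering the target by the factor $1-\delta$ turns a small outage probability $q$ into roughly $q^{1+\Omega(\delta)}$. This gain covers the cost of replacing the probability of a violation by its expected size.

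\subsection{The Sampled Semidefinite Program}
Condition \eqref{eq:cert1} is not jointly convex, since it multiplies $Y_k$ and $d_k$ by $\nu_k(\m W)$. We therefore keep a separate budget for each dictionary element, measured in units of $t_g(\m W)$, and let new variables stand for the products $Y_kt_g$ and $d_kt_g$.

Let $\mathcal D=\{2^{-i}:1\le i\le\lceil\log_2(2K)\rceil\}$, and let $n$ be the least positive integer with
\begin{equation}\label{eq:n}
\frac4n\Big[(N^2+1)\ln(2n+1)+\ln(40K)\Big]\le\frac{\epsilon}{8K}.
\end{equation}
Draw independent samples $\m h_k^1,\dots,\m h_k^n$ of each channel. The program is
\begin{align}
\mathscr P_{\rm SDP}:\quad\min_{\m W\in\mathcal W,\ y\ge0,\ d\ge0}\quad&\sum_k\tr\m W_k\qquad\text{subject to \eqref{eq:mean} and}\nonumber\\
&Z_k^\delta(\m W,\m h_k^j)\le\sum_g\lambda_{kg}\big(y^\delta_{kjg}+d^\delta_{kg}-2\kappa_\delta t_g(\m W)\big),\label{eq:s1}\\
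&\sum_{k,j}y^\delta_{kjg}\le\frac{n\delta\epsilon}{16G}\,\kappa_\delta t_g(\m W),\label{eq:s2}\\
&\sum_kd^\delta_{kg}\le\frac{M_\delta}{G}\,\kappa_\delta t_g(\m W),\label{eq:s3}
\end{align}
where $\delta\in\mathcal D$, $k\in\mathcal K_\delta$, $1\le j\le n$ and $1\le g\le G$. Apart from $\m W_k\succeq\m0$, all constraints are linear.

\subsection{Rounding and the Global Guarantee}
Given a solution of $\mathscr P_{\rm SDP}$, call user $k$ \emph{certified at $\delta$} if $k\in\mathcal K_\delta$ and $d^\delta_{kg}\le\kappa_\delta t_g(\m W)$ for all $g$. Let $\mathcal E$ be the set of users with $\gamma_k>1/2$ who are certified at no $\delta\in\mathcal D$. Let $\mathcal L$ be the list of all matrices $\m h_i^j(\m h_i^j)^\He$, $\m R_i$ and $\m E_l$, and put $r_0=3\ln(8|\mathcal L|)$.

\begin{algorithm}[h]
\caption{SDP Algorithm for Stochastic Coordinated Beamforming}
\textbf{Step 1:} Draw the samples and solve $\mathscr P_{\rm SDP}$. Stop if it is infeasible.\\
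\textbf{Step 2:} For $k\notin\mathcal E$, define $\m v_k$ by \eqref{eq:extract}. Set $\gamma_k'=(1-\delta)\gamma_k$ for the smallest $\delta$ at which $k$ is certified, and $\gamma_k'=0$ if there is none.\\
\textbf{Step 3:} For $k\in\mathcal E$, draw $\m v_k\sim\mathcal{CN}(\m0,\m W_k/r_0^2)$ until $\m v_k^\He\m X\m v_k\le\tr(\m X\m W_k)$ for all $\m X\in\mathcal L$ and $\m v_k^\He\m R_k\m v_k\ge\tr(\m R_k\m W_k)/(144r_0^2)$. Set $\gamma_k'=10^{-9}(\epsilon/M_{1/2})^3\gamma_k/r_0^2$.
\end{algorithm}

\begin{theorem}[Global Guarantee]\label{thm:main}
There is an absolute constant $C\ge1$ with the following property. Suppose $\mathscr P_{\rm Cov}$ is feasible, as it is whenever $\mathscr P_{\rm SCB}$ is. With probability at least $0.8$, Algorithm~1 returns a valid design such that
\begin{enumerate}
\item $\sum_k\|\m v_k\|^2\le P^\star$;
\item for all $\Delta\in(0,1]$ simultaneously,
\begin{equation}\label{eq:profile}
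\#\{k:\ell_k>\Delta\}\le(2\eta G/\Delta)^{C/\Delta}\ln^4(3/\epsilon);
\end{equation}
\item $\ell_k\le C\ln(2\eta G/\epsilon)+2\log_2\ln(3KN)$ for every $k$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{corollary}[Asymptotic Optimality]\label{cor:avg}
Consider any sequence of feasible instances with $K\to\infty$ and $\eta G=K^{o(1)}$, in which $N$ and $1/\epsilon$ are bounded by a fixed polynomial in $K$. The designs of Theorem~\ref{thm:main} satisfy
\begin{equation}
\frac1K\sum_k\ell_k=O\!\left(\frac{\ln(\eta G\ln K)}{\ln K}\right)\longrightarrow0 .
\end{equation}
\end{corollary}
\begin{IEEEproof}
Take $\Delta=4C\ln(\eta G\ln K)/\ln K$. For large $K$ we have $\Delta\le1$ and $2/\Delta\le\ln K$. By \eqref{eq:profile}, at most $K^{1/4}\ln^4(3/\epsilon)$ users lose more than $\Delta$. By item~3, their total loss is at most $K^{1/2}$ for large $K$.
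\end{IEEEproof}

\subsection{Complexity Analysis and Discussions}
By \eqref{eq:n}, $n=O(KN^2\epsilon^{-1}\ln(KN/\epsilon))$. The program has $K$ matrix variables of order $N$, and $O(nKG\log(2K)+L)$ scalar variables and linear constraints. The numbers $M_\delta$ appear only as coefficients, with polynomially many digits. Step~3 needs at most two draws per user on average. Under the usual convention that the numerical error of an SDP solver is neglected, the expected running time is therefore polynomial in the input size and $1/\epsilon$.

The algorithm needs no initial point, no outer iteration and no prior division of the outage budget. Since $P^\star$ is the optimum over covariances of any rank, Theorem~\ref{thm:main} also bounds the loss caused by restricting the transmitters to beamforming.

The constants have not been optimized and are large. In particular, \eqref{eq:profile} is informative only when $K$ exceeds its right-hand side, and for smaller $K$ the only bound on the losses is item~3.

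\section{Hardness Results}
The next theorem shows that the form of \eqref{eq:profile} is forced by the problem. It applies even to algorithms that make no attempt to minimize the total power.

\begin{theorem}[Necessity of Exceptional Users]\label{thm:hard}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and fix $\epsilon\in(0,1/2]$. Consider randomized polynomial-time algorithms that receive a feasible instance of $\mathscr P_{\rm SCB}$ with Gaussian errors and a $(G,1)$-dictionary. Neither of the following guarantees can be attained with probability $2/3$.
\begin{enumerate}
\item For any one fixed $G\ge1$: a valid design in which at most $G/100$ users lose more than $0.05$ bits. For $G=1$ the hard instances have $\m C_k=s_k^2\m I$.
\item For any one fixed $A\ge0$, with $G$ part of the input: a valid design in which, for all $\Delta\in(0,1]$, at most $G^A2^{c/\Delta}$ users lose more than $\Delta$ bits. Here $c=10^{-6}$.
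\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:hard}.
\end{IEEEproof}

The two parts have different causes. The first comes from the rank constraint on a user with a large share of the power, and uses circularly symmetric errors. The second comes from the division of the outage budget, and uses real-valued errors. These are the two kinds of users who receive a slack in Theorem~\ref{thm:cert}.

\section{Conclusions and Future Works}
One semidefinite program attains the globally optimal power of stochastic coordinated beamforming at the prescribed joint outage probability, with a small rate loss for all but a bounded number of users. The guarantee holds for every independent log-concave channel model with a small covariance dictionary. Exceptional users cannot be avoided in polynomial time under a standard complexity assumption.

The following questions remain open.
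\begin{itemize}
\item Our upper bound contains $G^{O(1/\Delta)}$, whereas the lower bounds give $G$ and $2^{\Omega(1/\Delta)}$ separately. What is the correct joint dependence?
\item In Example Two, Corollary~\ref{cor:avg} requires $L=K^{o(1)}$. Does the average loss still vanish when $L$ is proportional to $K$ and each user's error leakage is bounded relative to its noise?
\item What remains true when the errors of different users are dependent?
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:mean}}\label{app:mean}
We use the Lov\'asz-Simonovits inequality \cite{LS}, in the form stated in \cite{Fra}. If $\phi$ is a seminorm of a log-concave random vector, then
\begin{equation}\label{eq:LS}
\Pr\{\phi>ty\}\le\Pr\{\phi>y\}^{(t+1)/2},\qquad y>0,\ t\ge1 .
\end{equation}
It has two well-known consequences, which we derive with explicit constants.

\begin{lemma}\label{lem:tails}
Let $\phi$ be as above, with $\mu^2=\E\phi^2>0$. For all $r>0$,
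\begin{equation}\label{eq:tails}
\Pr\{\phi>r\mu\}\le2e^{-r/3},\qquad \Pr\{\phi\le r\mu\}\le3r .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first bound is trivial for $r<2$. For $r\ge2$, Markov's inequality gives $\Pr\{\phi>2\mu\}\le1/4$, so \eqref{eq:LS} gives $\Pr\{\phi>r\mu\}\le2^{-r/2}\le e^{-r/3}$.

For the second, let $y=r\mu$ and suppose $p=\Pr\{\phi\le y\}>0$. By \eqref{eq:LS}, $\Pr\{\phi>ty\}\le e^{-pt/2}$ for $t\ge1$. Hence
\[
\mu^2\le y^2\Big(1+\int_0^\infty2te^{-pt/2}\,dt\Big)\le9y^2/p^2,
\]
and so $p\le3r$.
\end{IEEEproof}

Now let $\m W$ be feasible for $\mathscr P_{\rm Cov}$, and put $S=\m h_k^\He\m W_k\m h_k$ and $I=I_k(\m W,\m h_k)$. The function $\sqrt I$ is a seminorm of the log-concave vector $(\m h_k,1)$. By \eqref{eq:tails}, $I\le\E I/225$ with probability at most $1/5$. By Markov's inequality, $S>5\E S$ with probability at most $1/5$. Since $S\ge\gamma_kI$ with probability at least $1/2$, some outcome satisfies
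\[
5\,\E S\ge S\ge\gamma_kI\ge\gamma_k\E I/225 .
\]
This implies \eqref{eq:mean}.

\section{Proof of Theorem~\ref{thm:cert}}\label{app:cert}
Fix $\m W$ and $\delta$. Write $\kappa=\kappa_\delta$, $\theta=\delta/10$ and $\zeta=\eta/\delta$. Let $\epsilon_k$ be the outage probability of user $k$ under $\m W$. Define its power share by
\[
z_k=\max_{g:\,t_g>0}\tr(\m B_g\m W_k)/t_g ,
\]
with $z_k=0$ if all $t_g$ vanish. Independence gives $\prod_k(1-\epsilon_k)\ge1-\epsilon$. Therefore
\begin{equation}\label{eq:shares}
\epsilon_k\le\tfrac12,\qquad\sum_k\epsilon_k\le-\ln(1-\epsilon)\le2\epsilon,\qquad z_k\le1,\qquad\sum_kz_k\le G .
\end{equation}

Fix $k\in\mathcal K_\delta$, and put $\m e=\m h_k-\hat{\m h}_k$ and $\boldsymbol\Sigma=\sum_{i\ne k}\m W_i$. Suppressing the index $k$, define nonnegative quantities by
\begin{align*}
a^2&=\hat{\m h}_k^\He\m W_k\hat{\m h}_k,& U^2&=\m e^\He\m W_k\m e,&\rho^2&=\E U^2,&w^2&=\gamma_k\nu_k,\\
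J^2&=\gamma_kI_k(\m W,\m h_k),& F^2&=\gamma_k\m e^\He\boldsymbol\Sigma\m e,&\beta^2&=\E F^2,&J_0^2&=\gamma_kI_k(\m W,\hat{\m h}_k).
\end{align*}
Each of $U$, $F$ and $J$ is a seminorm of a log-concave vector. By the triangle inequality, $|J-J_0|\le F$, and $J\le a+U$ whenever user $k$ is not in outage. The left inequality in \eqref{eq:dict} and $\gamma_k>\delta$ give
\begin{equation}\label{eq:scale}
\beta^2\le\zeta w^2,\qquad\rho^2\le\eta z_k\nu_k\le\zeta z_kw^2 .
\end{equation}
The right inequality and $\tr\boldsymbol\Sigma\le\bar P$ give $\bar I_k\ge\tr(\m A_k\boldsymbol\Sigma)\ge(1-z_k)\nu_k$. Lemma~\ref{lem:mean} then yields
\begin{equation}\label{eq:floor}
a^2+\rho^2\ge(1-z_k)w^2/1200 .
\end{equation}
Since $\tilde S_k\ge a^2-2aU$, we also have
\begin{equation}\label{eq:D}
D\triangleq\gamma_kZ_k^\delta(\m W,\m h_k)+2\kappa w^2\le(1-\delta)J^2-a^2+2aU+2\kappa w^2 .
\end{equation}
If $w=0$, then $U=F=0$ almost surely. In that case $J=J_0\le a$, because $\epsilon_k<1$, and \eqref{eq:cert1} holds with $Y_k=d_k=0$. From now on we consider only users with $w>0$.

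We first bound $D$ for an arbitrary user, and then more sharply for a user with small shares.

\begin{lemma}\label{lem:crude}
For every $r\ge0$,
\[
\E\Big(\frac D{w^2}-\frac\zeta\delta(145+6r^2)\Big)^+\le\frac{144\,\zeta}{\delta}(r+3)e^{-r/3}.
\]
\end{lemma}
\begin{IEEEproof}
Let $s=\sqrt\zeta\,w$, so that $\beta,\rho\le s$. Each of the events $F>3s$ and $U>3s$ has probability at most $1/9$, and outage has probability at most $1/2$. An outcome outside all three shows that $J_0\le a+6s$. Thus $J\le a+6s+F$ for every outcome. For all $x\ge0$,
\[
(1-\delta)(a+x)^2\le(1-\tfrac\delta2)a^2+\tfrac2\delta x^2,\qquad 2aU\le\tfrac\delta2a^2+\tfrac2\delta U^2 .
\]
With $X=\max\{F,U\}/s$, \eqref{eq:D} therefore gives
\[
D\le\tfrac2\delta\big((6s+F)^2+U^2\big)+2\kappa w^2\le\tfrac{s^2}{\delta}(145+6X^2).
\]
By \eqref{eq:tails}, $\Pr\{X>u\}\le4e^{-u/3}$. Hence $\E(X^2-r^2)^+\le\int_r^\infty8ue^{-u/3}du=24(r+3)e^{-r/3}$.
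\end{IEEEproof}

\begin{lemma}\label{lem:fine}
Let $\pi_k=2e^{-\theta a/(6\rho)}$, with $\pi_k=0$ if $\rho=0$. If $a\ge w/100$ and $\epsilon_k+\pi_k\le1/2$, then
\[
\E D^+\le\Xi\,w^2\big(\epsilon_k^{1+\theta/4}+\pi_k\big),\qquad\Xi\triangleq5000\,\zeta\theta^{-3}.
\]
\end{lemma}
\begin{IEEEproof}
Put $y=(1+\theta)a$ and $y_1=(1+\theta)y$. Since $\theta\le0.05$, we have $(1+\theta)^4\le1+4.4\theta$. Also $\kappa w^2\le\theta a^2$. Consequently
\[
(1-\delta)y_1^2-a^2+2\theta a^2+2\kappa w^2\le(-10+4.4+2+2)\theta a^2\le0,
\]
and \eqref{eq:D} gives
\begin{equation}\label{eq:split}
D^+\le(J^2-y_1^2)^++2a(U-\theta a)^+ .
\end{equation}

The second term vanishes almost surely if $\rho=0$. Otherwise let $u=\theta a/\rho$. By \eqref{eq:tails} and $ue^{-u/6}\le6/e$, its expectation is at most
\begin{equation}\label{eq:second}
12a\rho\,e^{-u/3}=12\theta^{-1}\rho^2ue^{-u/3}\le14\,\theta^{-1}\rho^2\pi_k .
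\end{equation}

For the first term, note that
\[
q\triangleq\Pr\{J>y\}\le\epsilon_k+\Pr\{U>\theta a\}\le\epsilon_k+\pi_k\le\tfrac12 .
\]
If $\beta=0$, then $J=J_0\le y$ almost surely and the term vanishes. Suppose $\beta>0$. We have two bounds on $\Pr\{J>x\}$ for $x\ge y_1$. By \eqref{eq:LS}, it is at most $q^{1+\theta/2}$. Moreover, the events $J\le y$ and $F\le2\beta$ intersect, so $J_0\le y+2\beta$. Then \eqref{eq:tails} gives
\[
\Pr\{J>x\}\le\Pr\{F>x-y-2\beta\}\le4e^{-(x-y)/(3\beta)} .
\]
Take the geometric mean of the two bounds with weights $1-\theta/8$ and $\theta/8$. As $(1+\theta/2)(1-\theta/8)\ge1+\theta/4$,
\[
\Pr\{J>x\}\le2q^{1+\theta/4}e^{-\theta(x-y)/(24\beta)} .
\]
For $x\ge y_1$ we also have $x\le2(x-y)/\theta$. Therefore
\begin{equation}\label{eq:first}
\E(J^2-y_1^2)^+=\int_{y_1}^\infty2x\Pr\{J>x\}\,dx\le\frac8\theta\Big(\frac{24\beta}\theta\Big)^2q^{1+\theta/4}=4608\,\theta^{-3}\beta^2q^{1+\theta/4}.
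\end{equation}
By convexity, $q^{1+\theta/4}\le2^{\theta/4}(\epsilon_k^{1+\theta/4}+\pi_k)$, and $2^{\theta/4}\le1.01$. Combining \eqref{eq:split}--\eqref{eq:first} with \eqref{eq:scale} proves the lemma.
\end{IEEEproof}

We now construct the certificate. Put
\[
\omega=\frac{\kappa\delta^2\epsilon}{160G},\qquad b=\frac{\theta}{600\sqrt\zeta},\qquad
\bar\epsilon=\Big(\frac{\omega}{6\,\Xi\epsilon}\Big)^{4/\theta},\qquad
\bar z=\frac{b^2}{4\ln^2\!\big(48\,\Xi G/(b^2\omega)\big)} .
\]
Call a user \emph{regular} if $\epsilon_k\le\bar\epsilon$ and $z_k\le\bar z$. For every user we take $Y_k=(D/w^2-d_k)^+$, so that \eqref{eq:cert1} holds. It remains to choose the $d_k$.

\emph{Regular users.} Set $d_k=0$. Since $\bar z\le1/(4800\zeta)$, \eqref{eq:scale} and \eqref{eq:floor} give $a^2\ge w^2/4800$, and hence $a\ge w/100$. If $z_k=0$, then $\pi_k=0$. Otherwise \eqref{eq:scale} and $e^{-x}\le2/x^2$ give
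\[
\pi_k\le2e^{-b/\sqrt{z_k}}\le\frac{16z_k}{b^2}\,e^{-b/(2\sqrt{\bar z})}=\frac{z_k\,\omega}{3\,\Xi G}.
\]
In particular $\epsilon_k+\pi_k\le1/2$. By Lemma~\ref{lem:fine} and \eqref{eq:shares},
\[
\sum_{k\ \rm regular}\E Y_k\le\Xi\Big(2\epsilon\,\bar\epsilon^{\,\theta/4}+\frac{\omega}{3\,\Xi}\Big)=\frac{2\omega}3 .
\]

\emph{Other users.} By \eqref{eq:shares}, there are at most $m=2\epsilon/\bar\epsilon+G/\bar z$ of them. Give each the slack $d_k=(\zeta/\delta)(145+6r^2)$, where $r=O(\ln(m\zeta/(\delta\omega)))$ is chosen so that the bound of Lemma~\ref{lem:crude} is at most $\omega/(3m)$. Then $\sum_k\E Y_k\le\omega$, which is the first part of \eqref{eq:cert2}.

Finally, let $\Lambda=2\eta G/\delta\ge4$. Each of $\Xi$, $1/b$, $\epsilon/\omega$, $\zeta/\delta$ and $G/\kappa$ is at most $\Lambda^{O(1)}$. It follows that
\[
m\le\Lambda^{O(1/\delta)}\ln^2(3/\epsilon),\qquad r\le\Lambda^{O(1)}\ln(3/\epsilon),\qquad
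\frac G\kappa\sum_kd_k\le\Lambda^{O(1/\delta)}\ln^4(3/\epsilon).
\]
This is the second part of \eqref{eq:cert2} for a sufficiently large absolute constant $C_0$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\emph{The optimum is feasible for the SDP.} Let $\m W^\star$ be optimal for $\mathscr P_{\rm Cov}$. It satisfies \eqref{eq:mean} by Lemma~\ref{lem:mean}. For each $\delta\in\mathcal D$, take the certificate of Theorem~\ref{thm:cert} and set
\[
y^\delta_{kjg}=Y_k(\m h_k^j)\,t_g(\m W^\star),\qquad d^\delta_{kg}=d_k\,t_g(\m W^\star).
\]
Then \eqref{eq:s1} and \eqref{eq:s3} hold almost surely. Constraint \eqref{eq:s2} holds for all $g$ if $n^{-1}\sum_{k,j}Y_k(\m h_k^j)\le\kappa_\delta\delta\epsilon/(16G)$. By \eqref{eq:cert2} and Markov's inequality, this fails with probability at most $\delta/10$. Since $\sum_{\delta\in\mathcal D}\delta\le1$, with probability at least $0.9$ the SDP is feasible and has value at most $P^\star$.

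\emph{The samples are representative.} The relative Vapnik-Chervonenkis inequality \cite[Theorem~5.1]{BBL} concerns a class of events of VC dimension at most $V$. It states that, with probability at least $1-\alpha$ over $n$ samples, the probability $p$ and the empirical frequency $\hat p$ of every event in the class satisfy
\[
p-\hat p\le2\sqrt{ps},\qquad s=\big[V\ln(2n+1)+\ln(4/\alpha)\big]/n .
\]
This implies $p\le2\hat p+4s$. The events $\{\m h^\He\m Q\m h<t\}$, with $\m Q$ Hermitian and $t$ real, are half-spaces in $\m h\m h^\He$, so we may take $V=N^2+1$. They include all outage events. Take $\alpha=1/(10K)$ and use \eqref{eq:n}. With probability at least $0.9$,
\begin{equation}\label{eq:vc}
p\le2\hat p+\epsilon/(8K)
\end{equation}
for all users, beamformers and targets simultaneously.

From now on we assume that both events of probability $0.9$ occur, and we let $(\m W,y,d)$ be the solution found in Step~1.

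\emph{Power.} In Step~3, apply \eqref{eq:tails} to the Gaussian vector $\m v_k$. Each of the $|\mathcal L|$ upper bounds fails with probability at most $2e^{-r_0/3}=1/(4|\mathcal L|)$, and the lower bound fails with probability at most $1/4$. Each draw is thus accepted with probability at least $1/2$. Together with Lemma~\ref{lem:rank}, this gives
\begin{equation}\label{eq:dom}
\m v_i^\He\m X\m v_i\le\tr(\m X\m W_i)\qquad\text{for all users $i$ and all }\m X\in\mathcal L .
\end{equation}
Taking $\m X=\m E_l$ proves $\m v\in\mathcal V$ and item~1.

\emph{Outage of certified users.} Let $k$ be certified at $\delta$, and suppose $\Gamma_k(\m v,\m h_k^j)<(1-\delta)\gamma_k$. By Lemma~\ref{lem:rank} and \eqref{eq:dom}, $Z^\delta_k(\m W,\m h_k^j)>0$. Then \eqref{eq:s1} gives $\sum_g\lambda_{kg}(y^\delta_{kjg}-\kappa_\delta t_g)>0$, so $y^\delta_{kjg}>\kappa_\delta t_g$ for some $g$. For each $g$, \eqref{eq:s2} allows at most $n\delta\epsilon/(16G)$ pairs $(k,j)$ with this property, and none if $t_g=0$. Summing over $g$ and $\delta$, the empirical outage frequencies of the certified users add up to at most $\epsilon/16$. By \eqref{eq:vc}, their outage probabilities add up to at most $\epsilon/4$.

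\emph{Outage of the other users.} The same counting applied to \eqref{eq:s3} shows that
\begin{equation}\label{eq:count}
\text{at most $M_\delta$ users of $\mathcal K_\delta$ are not certified at $\delta$.}
\end{equation}
In particular $|\mathcal E|\le M\triangleq M_{1/2}$. Let $k\in\mathcal E$. By \eqref{eq:tails}, with probability at least $1-\epsilon/(8M)$,
\[
|\m h_k^\He\m v_k|^2\ge\Big(\frac\epsilon{24M}\Big)^2\m v_k^\He\m R_k\m v_k\ge\Big(\frac\epsilon{24M}\Big)^2\frac{\gamma_k\bar I_k(\m W)}{144\cdot1200\,r_0^2},
\]
where the last step uses Step~3 and \eqref{eq:mean}. By \eqref{eq:dom} and Markov's inequality, the interference plus noise is at most $(8M/\epsilon)\bar I_k(\m W)$ with probability at least $1-\epsilon/(8M)$. As $24^2\cdot144\cdot1200\cdot8<10^9$, the two events together imply $\Gamma_k\ge\gamma'_k$. The outage probabilities in $\mathcal E$ therefore add up to at most $\epsilon/4$. Users with $\gamma_k'=0$ are never in outage. The union bound now gives \eqref{eq:valid}.

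\emph{Losses.} If $\Delta<1/K$, the right-hand side of \eqref{eq:profile} exceeds $K$. Otherwise choose $\delta\in\mathcal D$ with $\Delta/4<\delta\le\Delta/2$. A user outside $\mathcal K_\delta$ loses at most $\log_2(1+\delta)\le\Delta$. A user certified at $\delta$ loses at most $-\log_2(1-\delta)\le2\delta\le\Delta$. By \eqref{eq:count}, at most $M_\delta$ users remain. Since $2\eta G/\delta\le(2\eta G/\Delta)^3$, item~2 holds for $C\ge12C_0$.

A user outside $\mathcal E$ loses at most one bit. A user in $\mathcal E$ loses at most
\[
\log_2(\gamma_k/\gamma_k')\le30+3\log_2(M/\epsilon)+2\log_2r_0 .
\]
Here $M=(4\eta G)^{2C_0}\ln^4(3/\epsilon)$, and $r_0=O(\ln(3KN)\ln(3/\epsilon))$ because $|\mathcal L|\le nK+K+N$. This proves item~3.

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
Put $\psi=-\ln(1-\epsilon)$. A user who loses at most $\Delta$ bits has
\begin{equation}\label{eq:conv}
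\gamma_k'\ge\big(1-\Delta(1+1/\gamma_k)\ln2\big)\gamma_k .
\end{equation}
In a valid design, a user with a deterministic channel meets $\gamma_k'$ with certainty. In both constructions $\m A_k=\m C_k$, so $\eta=1$.

\subsection{Part One}
For $\m H\in\mathbb C^{m\times p}$, let ${\rm OPT}=\max\{\|\m H\m x\|^2:|x_i|\le1,\ \forall i\}$. By duality, this is the squared $\ell_2\to\ell_1$ norm of $\m H^\He$. Bri\"et, Regev and Saket \cite[Theorem~1.3]{BRS} proved that it is NP-hard to approximate within any constant factor greater than $\pi/4$. We scale $\m H$ so that ${\rm OPT}\ge10^6p$, and try all $\Theta$ in a geometric grid between $\|\m H\|_F^2/2$ and $p\|\m H\|_F^2$. The grid has polynomial size and can be chosen to contain a value with ${\rm OPT}/1.02\le\Theta\le{\rm OPT}$. We analyze this value.

The instance consists of $G$ copies of the following network, on disjoint sets of antennas. Write the part of a beamformer that lies in one copy as $(\m x,\m y)\in\mathbb C^p\times\mathbb C^m$.
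\begin{itemize}
\item Each coordinate of $\m x$ is an RAU with power limit $1$. The coordinates of $\m y$ form one RAU with limit $P_y=2p\|\m H\|_F^2$.
\item A \emph{main user} has channel $\mathcal{CN}(\m0,\m I)$ on the antennas of the copy, target $1$, and noise power $\sigma_0^2\in[0.94,0.95]\cdot\psi\Theta/G$.
\item For $j\le m$, \emph{helper} $j$ has a deterministic channel through which a beamformer is received with amplitude $y_j-(\m H\m x)_j$. Its target is $\gamma_h=2m(1+\|\m H\|_F^2)(p+P_y)$, and its noise power $\sigma_h^2$ is small.
\end{itemize}
The projectors onto the copies form a $(G,1)$-dictionary.

\emph{Feasibility.} Give the main user the beamformer $(\m x,\m H\m x)$ with $\m x$ optimal. Serve helper $j$ from antenna $y_j$ with power $\gamma_h\sigma_h^2$. The helpers receive no interference and meet their targets. The signal power of the main user is exponential with mean at least $\Theta$, and its mean interference is $m\gamma_h\sigma_h^2$. Its outage probability is therefore at most
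\[
1-e^{-1.01\sigma_0^2/\Theta}+100\,m\gamma_h\sigma_h^2/\sigma_0^2 .
\]
This is at most $1-e^{-\psi/G}$ for a sufficiently small $\sigma_h^2$ with polynomially many digits. So the instance is feasible.

\emph{Decoding.} Consider a valid design as in part~1. In at least $0.99G$ copies, no user loses more than $0.05$ bits, so $\gamma_k'\ge0.93\gamma_k$ there by \eqref{eq:conv}. By independence, the main user of one such copy succeeds with probability at least $e^{-\psi/(0.99G)}$. Let $(\m x,\m y)$ be the part of its beamformer in that copy. Its success probability is at most $\exp(-0.93\sigma_0^2/\|(\m x,\m y)\|^2)$. Hence $\|(\m x,\m y)\|^2\ge0.86\,\Theta$.

The signal power of each helper is at most $(1+\|\m H\|_F^2)(p+P_y)$, so its constraint forces $|y_j-(\m H\m x)_j|^2\le1/m$. Thus $|x_i|\le1$ for all $i$, and
\[
\|\m H\m x\|^2\ge\big(\sqrt{0.86\,\Theta-p}-1\big)^2\ge0.83\,{\rm OPT}.
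\]
Taking the best $\m x$ over all copies and all $\Theta$ approximates OPT within $0.83>\pi/4$, a contradiction.

\subsection{Part Two}
Minimum vertex cover is NP-hard to approximate within $1.36$ \cite{DS}. Take a graph with $G$ vertices, where $G$ is large. By trying all values, we may assume that the size $k^\star$ of a minimum cover is known. Let $Q$ be the standard Gaussian tail function. Choose a rational $\tau$, a number $\delta$ and an integer $T$ with
\[
\frac{\tau^2}{(A+1)\ln G}\in[20,21],\qquad\delta=\frac{10^{-4}}{\tau^2},\qquad \frac{Tk^\star Q(\tau)}{\psi}\in[0.9,0.95].
\]
Then $T$ is polynomial in $G$, and $T\ge\psi e^{\tau^2/2}/G$. For $\Delta=\delta/3$ and large $G$,
\begin{equation}\label{eq:budget}
G^A2^{c/\Delta}\le e^{\tau^2/5}\le\delta\sqrt T .
\end{equation}

Every antenna is its own RAU. We describe a design by the rows of the matrix $[\m v_1,\dots,\m v_K]$. There is one row in $\mathbb C^K$ for each antenna, and each user receives a linear combination of the rows. There are $T$ rows $\m f_t$ with $\|\m f_t\|^2\le1/T$, and one row $\m a_g$ with $\|\m a_g\|^2\le1$ for each vertex $g$. Put $\m u=\sum_t\m f_t$. The users are as follows.
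\begin{itemize}
\item For $t\le T$, \emph{filler} $t$ receives $\m f_t$. It has noise power $\delta^2/T^2$ and target $T/\delta^2$.
\item Each edge and each vertex has $T$ \emph{listeners}, with noise power $\delta/4$ and target $1/(1+\delta)$. Each listener has a private antenna with row $\m c$, $\|\m c\|^2\le1/2$, and receives $\m z+\m c$, where
\[
\m z=\tfrac43(\m u-\m a_g-\m a_{g'})\ \text{ for the edge }\{g,g'\},\qquad
\m z=\m u+(\xi/\tau-1)\m a_g\ \text{ for the vertex }g .
\]
Here $\xi$ is a real standard Gaussian variable, independent across listeners.
\end{itemize}
The projectors onto the $G$ vertex antennas form a $(G,1)$-dictionary. Let $\m 1_i\in\mathbb C^K$ denote the unit vector of user $i$.

\emph{Feasibility.} Take $\m f_t=\m 1_t/\sqrt T$, so that $\|\m u\|=1$ and the fillers meet their targets. Take $\m a_g=\m u/4$ on a minimum cover and $\m a_g=\m0$ elsewhere. For listener $i$, take $\m c=(\m 1_i-\m u)/2$. Then $\m z=x\m u$ for a real $x$, and the listener succeeds exactly when $0\le x\le1$. Edge listeners have $x\in\{2/3,1\}$, and listeners of vertices outside the cover have $x=1$. The remaining $Tk^\star$ listeners succeed when $-3\tau\le\xi\le\tau$. The joint success probability is $(1-Q(\tau)-Q(3\tau))^{Tk^\star}$, which is at least $e^{-\psi}$ for large $G$.

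\emph{Decoding.} Consider a valid design as in part~2. By \eqref{eq:conv} and \eqref{eq:budget}, all but at most $\delta\sqrt T$ users have $\gamma_k'\ge(1-\delta)\gamma_k$. For such a filler $t$, entry $t$ of $\m f_t$ has squared modulus in $[(1-\delta)/T,1/T]$, and the rest of $\m f_t$ has norm at most $\delta/T$. Let $\hat{\m u}=T^{-1/2}\sum_te^{\mathrm i\varphi_t}\m 1_t$, where $\varphi_t$ is the phase of entry $t$ of $\m f_t$. This is a unit vector supported on the fillers, and
\[
\|\m u-\hat{\m u}\|\le\delta+\delta+2\delta=4\delta .
\]
The three terms come from the diagonal entries, the other entries, and the exceptional fillers.

Call listener $i$ \emph{clean} if $\gamma_i'\ge(1-\delta)\gamma_i$ and entry $i$ of every $\m a_g$ has modulus at most $\delta$. At most $\delta\sqrt T+G/\delta^2=o(T)$ listeners are not clean. A clean listener has $\gamma_i'\ge(1-\delta)^2$. If it succeeds, then $(1-\delta)|\langle\m z+\m c,\hat{\m u}\rangle|\le|z_i+c_i|$. Since $\hat{\m u}\perp\m 1_i$, we have $|\langle\m c,\hat{\m u}\rangle|+|c_i|\le\sqrt2\|\m c\|\le1$. Also $|z_i|\le8\delta$, provided that $\tau\le\xi\le2\tau$ in the case of a vertex listener. Under this proviso, success implies
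\begin{equation}\label{eq:listen}
|\langle\m z,\hat{\m u}\rangle|\le\frac{1+8\delta}{1-\delta}\le1+10\delta .
\end{equation}

Put $x_g=\mathrm{Re}\langle\m a_g,\hat{\m u}\rangle$. Every edge has a clean listener, and for it \eqref{eq:listen} gives $x_g+x_{g'}\ge1/4-12\delta\ge1/5$. So $\mathcal C=\{g:x_g\ge1/10\}$ is a vertex cover.

For $g\in\mathcal C$, a clean listener of $g$ violates \eqref{eq:listen} whenever $\tau(1+140\delta)<\xi\le2\tau$. This event has probability $(e^{-0.014}+o(1))Q(\tau)\ge0.95\,Q(\tau)$. The outage probabilities of a valid design add up to at most $\psi$. Therefore
\[
(1-o(1))\,T\,|\mathcal C|\cdot0.95\,Q(\tau)\le\psi ,
\]
and $|\mathcal C|\le1.2\,k^\star$ for large $G$. This contradicts \cite{DS}.

\begin{thebibliography}{99}

\bibitem{SZL} Y.~Shi, J.~Zhang, and K.~B. Letaief, ``Optimal stochastic coordinated beamforming for wireless cooperative networks with CSI uncertainty,'' \emph{IEEE Trans. Signal Process.}, vol.~63, no.~4, 2015.

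\bibitem{CG} M.~C. Campi and S.~Garatti, ``The exact feasibility of randomized solutions of uncertain convex programs,'' \emph{SIAM J. Optim.}, vol.~19, no.~3, 2008.

\bibitem{NS} A.~Nemirovski and A.~Shapiro, ``Convex approximations of chance constrained programs,'' \emph{SIAM J. Optim.}, vol.~17, no.~4, 2006.

\bibitem{Wang} K.-Y. Wang, A.~M.-C. So, T.-H. Chang, W.-K. Ma, and C.-Y. Chi, ``Outage constrained robust transmit optimization for multiuser MISO downlinks: Tractable approximations by conic optimization,'' arXiv:1108.0982.

\bibitem{HYZ} L.~J. Hong, Y.~Yang, and L.~Zhang, ``Sequential convex approximations to joint chance constrained programs: A Monte Carlo approach,'' \emph{Oper. Res.}, vol.~59, no.~3, 2011.

\bibitem{SD} F.~Sohrabi and T.~N. Davidson, ``Coordinate update algorithms for robust power loading for the MU-MISO downlink with outage constraints,'' arXiv:1602.08394.

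\bibitem{LCC} W.-C. Li, T.-H. Chang, and C.-Y. Chi, ``Multicell coordinated beamforming with rate outage constraint, Part I: Complexity analysis,'' arXiv:1405.2982.

\bibitem{Ma} W.-K. Ma, J.~Pan, A.~M.-C. So, and T.-H. Chang, ``Unraveling the rank-one solution mystery of robust MISO downlink transmit optimization: A verifiable sufficient condition via a new duality result,'' arXiv:1602.01569.

\bibitem{CSST} W.~Chen, M.~Sim, J.~Sun, and C.-P. Teo, ``From CVaR to uncertainty set: Implications in joint chance-constrained optimization,'' \emph{Oper. Res.}, vol.~58, no.~2, 2010.

\bibitem{CJ} R.~Chen and N.~Jiang, ``Tightening CVaR approximations via scenario-wise scaling for chance-constrained programming,'' arXiv:2603.27957.

\bibitem{DM} A.~Deo and K.~Murthy, ``The scaling behaviors in achieving high reliability via chance-constrained optimization,'' arXiv:2504.07728.

\bibitem{XA} W.~Xie and S.~Ahmed, ``Bicriteria approximation of chance-constrained covering problems,'' \emph{Oper. Res.}, vol.~68, no.~2, 2020.

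\bibitem{Liu} X.~Liu, T.~Huang, N.~Shlezinger, Y.~Liu, J.~Zhou, and Y.~C. Eldar, ``Joint transmit beamforming for multiuser MIMO communications and MIMO radar,'' \emph{IEEE Trans. Signal Process.}, vol.~68, 2020.

\bibitem{NRT} A.~Nemirovski, C.~Roos, and T.~Terlaky, ``On maximization of quadratic form over intersection of ellipsoids with common center,'' \emph{Math. Program.}, vol.~86, 1999.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits, ``Random walks in a convex body and an improved volume algorithm,'' \emph{Random Structures Algorithms}, vol.~4, no.~4, 1993.

\bibitem{Fra} M.~Fradelizi, ``Concentration inequalities for $s$-concave measures of dilations of Borel sets and applications,'' \emph{Electron. J. Probab.}, vol.~14, 2009. arXiv:0807.0080.

\bibitem{BBL} S.~Boucheron, O.~Bousquet, and G.~Lugosi, ``Theory of classification: A survey of some recent advances,'' \emph{ESAIM Probab. Stat.}, vol.~9, 2005.

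\bibitem{BRS} J.~Bri\"et, O.~Regev, and R.~Saket, ``Tight hardness of the non-commutative Grothendieck problem,'' \emph{Theory Comput.}, vol.~13, no.~15, 2017.

\bibitem{DS} I.~Dinur and S.~Safra, ``On the hardness of approximating minimum vertex cover,'' \emph{Ann. of Math.}, vol.~162, no.~1, 2005.

\end{thebibliography}

\end{document}
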